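\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{example}{Example}

\begin{document}
\title{Resource Monotonic Rules for Connected Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An interval, the cake, is to be divided among agents who each need a connected piece. Segal-Halevi and Sziklai (2018) asked whether a division rule can be \emph{proportional (PROP)}, \emph{weakly Pareto optimal (WPO)}, and \emph{resource monotonic (RM)}, the last meaning that nobody loses when the cake is extended to the right. Such a rule was known only for two agents. We construct one for every number of agents. It is Pareto optimal when value densities are positive, and it extends to non-additive valuations with the maximin share in place of the proportional share. Three impossibility theorems mark the limits of this result. \emph{Population monotonicity} can be added if and only if there are at most three agents, and \emph{envy-freeness} if and only if there are at most two. If the cake may grow at both ends, then PROP, WPO, and RM are incompatible for every number of agents above one.
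\end{abstract}

\section{Introduction}

Many resources are laid out along a line: a stretch of shoreline, a band of radio spectrum, the opening hours of a concert hall. A share of such a resource is often useful only if it comes in one piece. The resource may also grow at one end, as when the hall stays open later, and it must then be divided anew. If some users lose from the new division, they have a reason to oppose an expansion that could have benefited everyone.

We study this situation in the cake-cutting model of \citet{steinhaus}, and we ask three things of a division rule. \emph{Proportionality (PROP)} gives each of the $n$ agents at least $1/n$ of her value for the whole cake. \emph{Weak Pareto optimality (WPO)} forbids a division that could be improved for all agents at once. \emph{Resource monotonicity (RM)} says that no agent is hurt when the cake is extended to the right.

These requirements are hard to combine when pieces must be connected. \citet{ss18} show that the classical procedures, including cut-and-choose, violate RM, and that no proportional and fully Pareto optimal rule satisfies it. For two agents, they show that the \emph{rightmost mark rule} satisfies PROP, WPO, and RM. They leave open whether such a rule exists for more agents, and the question is raised again in \citet{ss19}. To our knowledge, it has remained open even for three agents.

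Our main result, Theorem~\ref{thm:main}, answers the question affirmatively for every $n$. The rule that we construct, the \emph{prefix rule}, moves along an increasing path of utility vectors and stops at the last feasible one. RM and WPO come easily to rules of this kind. The difficulty is to choose the path, without knowing how the cake will grow, so that the stopping point is always proportional. We build the path in stages. Stage $t$ finds utilities that \emph{any} $t$ agents could obtain from a given prefix of the cake, and these utilities, as the prefix lengthens, form the path for stage $t+1$.

It is natural to ask for more. Theorem~\ref{thm:pm} shows that population monotonicity cannot be added once there are four agents, although the prefix rule satisfies it for up to three. Theorem~\ref{thm:ef} shows that proportionality cannot be strengthened to envy-freeness for three or more agents. Theorem~\ref{thm:two} shows that the cake cannot be allowed to grow at both ends. On the other hand, neither free disposal nor additivity is needed for the positive result.

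Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} sets out the model, the properties, and the prefix rule. Section~\ref{sec:results} contains the existence and impossibility results, Section~\ref{sec:general} treats non-additive valuations, and Section~\ref{sec:conclusion} closes with two questions. The proofs are collected in Appendix~\ref{sec:proofs}.

\subsection{Related Literature}\label{sec:lit}

\citet{chun} and \citet{moulin} study resource monotonicity in economies with divisible commodities, where it can conflict with efficiency and fairness. For a cake without the connectivity requirement there is no conflict: \citet{ss19} prove that maximizing the product of utilities is envy-free, Pareto optimal, and monotonic in both resources and population. For indivisible goods, \citet{kawase} show that Pareto optimality and envy-freeness up to a fixed number of goods rule out both kinds of monotonicity.

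The closest work is \citet{ss18}, whose model and axioms we use. Besides the rightmost mark rule, they study two equitable rules for $n$ agents. The one that equalizes relative values satisfies PROP and WPO but not RM, and the one that equalizes absolute values satisfies WPO and RM but not PROP. The first stage of our construction generalizes their idea of cutting at the rightmost half-value mark.

We use two other known ideas. Selecting the last feasible point of an increasing path is the method of the monotone path solutions in bargaining theory \citep{kalai,thomson}. Giving a suffix of the cake to the agent whose mark is furthest to the right is the step behind the last-diminisher and moving-knife procedures \citep{steinhaus,dubins}. What is new is the recursive construction of a path on which this step is always available.

The maximin share is due to \citet{budish}. Its connected version is studied by \citet{bouveret} for indivisible goods and by \citet{elkind} for cakes with continuous monotone valuations. That it can be guaranteed on a fixed interval is known; Theorem~\ref{thm:general} adds RM.

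\section{Model and definitions}\label{sec:model}

\subsection{Model}

A \emph{cake} is a compact interval $C\subset\mathbb R$ of positive length. A \emph{piece} is a closed subinterval of $C$, possibly a single point. There is a finite nonempty set $N$ of agents, and $n=|N|$. Agent $i$ has a \emph{valuation} $v_i$, obtained by integrating a nonnegative integrable density on $C$. Valuations are not normalized. An agent is \emph{hungry} if her density is positive.

A \emph{problem} is a triple $(N,C,v)$ with $v=(v_i)_{i\in N}$. An \emph{allocation} $X=(X_i)_{i\in N}$ is a profile of pieces with pairwise disjoint interiors. It is \emph{complete} if the pieces cover $C$. A \emph{rule} $\varphi$ selects an allocation for every problem, and $u_i^\varphi(N,C,v)$ denotes agent $i$'s value for her piece. We keep the symbol $v$ for the restriction of the valuations to a smaller cake or population.\footnote{\citet{ss18} define valuations on a half-line containing the cake. Our rules see only the valuations on the current cake, which makes the positive results stronger. Theorems~\ref{thm:ef} and~\ref{thm:two} each use a single profile of valuations, so they do not depend on this convention. The proof of Theorem~\ref{thm:pm} does use it.}

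For vectors $r,r'\in\mathbb R^N$, we write $r\ge r'$ if $r_i\ge r'_i$ for all $i$, and $r\gg r'$ if $r_i>r'_i$ for all $i$. The coordinatewise maximum is $r\vee r'$.

\subsection{Properties of Division Rules}

\subsubsection{Fairness}

Our main fairness requirement protects each agent's share of her own total value.

\begin{property}
A rule is \emph{proportional (PROP)} if it always selects an allocation $X$ with $v_i(X_i)\ge v_i(C)/n$ for all $i\in N$.
\end{property}

\begin{property}
A rule is \emph{envy-free (EF)} if it always selects an allocation $X$ with $v_i(X_i)\ge v_i(X_j)$ for all $i,j\in N$.
\end{property}

A complete envy-free allocation is proportional. With two agents, a complete proportional allocation is also envy-free.

\subsubsection{Efficiency}

\begin{property}
A rule is \emph{weakly Pareto optimal (WPO)} if it always selects an allocation $X$ for which no allocation $Y$ has $v_i(Y_i)>v_i(X_i)$ for all $i\in N$.
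\end{property}

An allocation is \emph{Pareto optimal} if no allocation is at least as good for all agents and better for one. In both definitions, the competing allocations have connected pieces, which may be arranged in any order.

\subsubsection{Monotonicity}

\begin{property}
A rule $\varphi$ is \emph{resource monotonic (RM)} if $u^\varphi(N,C,v)\ge u^\varphi(N,C',v)$ for every problem $(N,C,v)$ and every cake $C'\subseteq C$ with the same left endpoint as $C$. It is \emph{two-sided resource monotonic (RM$^*$)} if this holds for every cake $C'\subseteq C$.
\end{property}

\begin{property}
A rule $\varphi$ is \emph{population monotonic (PM)} if $u_i^\varphi(N,C,v)\le u_i^\varphi(N',C,v)$ for every problem $(N,C,v)$ and all $i\in N'\subseteq N$.
\end{property}

\subsection{The Prefix Rule}

Fix a problem, and translate the cake so that $C=[0,c]$. For $z\in[0,c]$, let
\[
F(z)=\bigl(v_i([0,z])\bigr)_{i\in N}.
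\]
Given $r\in\mathbb R_+^N$, a coalition $T\subseteq N$ \emph{can obtain $r$ from $[0,z]$} if its members can be given pieces of $[0,z]$, with disjoint interiors, such that each $i\in T$ values her piece at $r_i$ or more. For $t=1,\dots,n$, define
\[
K_t(z)=\{r\in\mathbb R_+^N:\text{ every coalition of $t$ agents can obtain $r$ from }[0,z]\}.
\]
Thus $K_n(c)$ is the set of feasible utility vectors.

Let $R:[0,c]\to\mathbb R_+^N$ be nondecreasing and right-continuous, with $R(0)=0$. The \emph{path of $R$ up to $z$} is the set of its values, with the jumps filled in by line segments:
\[
P(R,z)=\bigcup_{0\le y\le z}\bigl\{(1-\lambda)R(y-)+\lambda R(y):0\le\lambda\le1\bigr\}.
\]
Here $R(y-)$ is the left limit, and $R(0-)=0$. Any two points of a path are comparable under $\ge$. The \emph{prefix rule} $\varphi^*$ is defined by the following procedure.

\medskip
\noindent\rule{\linewidth}{1pt}

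\noindent\textbf{Algorithm 1:} \textsc{Prefix}$(N,C,v)$.

\noindent\emph{Input:} A problem with $C=[0,c]$.

\noindent\emph{Output:} An allocation $\varphi^*(N,C,v)$.
\begin{enumerate}
\item Set $R^1(z)=F(z)$ for all $z\in[0,c]$.
\item For $t=2,\dots,n$ and all $z\in[0,c]$:
\begin{enumerate}
\item let $Q^t(z)$ be the greatest element of $P(R^{t-1},z)\cap K_t(z)$;
\item set $R^t(z)=Q^t(z)\vee\bigl(F(z)/t\bigr)$.
\end{enumerate}
\item Return an allocation in which each agent $i$ has utility exactly $R^n_i(c)$.
\end{enumerate}
\noindent\rule{\linewidth}{1pt}
\medskip

Lemma~\ref{lem:main} in the appendix shows that each step is well defined. Several allocations may qualify in Step~3, but they give the same utilities. These utilities do not depend on the agents' names, and rescaling one agent's valuation only rescales her own utility.

\section{Main results}\label{sec:results}

\subsection{Existence Result}

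We can now answer the question of \citet{ss18}.

\begin{thm}\label{thm:main}
For every number of agents, the prefix rule satisfies PROP, WPO, and RM.
\end{thm}

The heart of the proof is that Step~2(b) is free: raising every agent to a $1/t$ share of $[0,z]$ never takes us out of $K_t(z)$. In a coalition of $t$ agents, consider those who are raised. Each marks a point to the right of which lies $1/t$ of her value for $[0,z]$. The agent with the rightmost mark $y$ takes $[y,z]$. The other $t-1$ agents can obtain $R^{t-1}(y)$ from $[0,y]$, and because the path is totally ordered, this turns out to be enough for all of them. The next example shows both steps at work.

\begin{example}
Let $N=\{1,2,3\}$ and $C=[0,c]$ with $c>1$. Agents 1 and 2 have density $1$ everywhere. Agent 3 has density $0$ on $[0,1]$ and density $1$ afterwards. Write $x^+=\max\{x,0\}$.
\begin{enumerate}
\item The first path consists of the points $R^1(y)=(y,y,(y-1)^+)$.

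\item Agents 1 and 2 can obtain $R^1(y)$ from $[0,z]$ exactly when $y\le z/2$, and the other two pairs can then do so as well. Hence $Q^2(z)=R^1(z/2)$, and Step~2(b) gives
\[
R^2(z)=\Bigl(\frac z2,\ \frac z2,\ \frac{(z-1)^+}{2}\Bigr).
\]
For instance, $Q^2(2)=(1,1,0)$ is raised to $R^2(2)=(1,1,\frac12)$. A pair containing agent 3 can still obtain this vector from $[0,2]$: she takes $[\frac32,2]$, and her partner takes a piece of $[0,\frac32]$.

\item For $y\ge1$, the three agents can obtain $R^2(y)$ from $C$ exactly when $y+(y-1)/2\le c$. The largest such $y$ is $(2c+1)/3$. No further raise is needed, and
\[
R^3(c)=\Bigl(\frac{2c+1}{6},\ \frac{2c+1}{6},\ \frac{c-1}{3}\Bigr).
\]
\end{enumerate}
These utilities are proportional and increase with $c$. Had we simply stopped at the last feasible point of the first path, agent 3 would have received no value at $c=2$.\hfill$\diamond$
\end{example}

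The prefix rule may leave part of the cake unassigned, and in general it cannot be Pareto optimal, by the impossibility result of \citet{ss18}. Both defects are due to zero densities.

\begin{prop}\label{prop:hungry}
If all agents are hungry, then every weakly Pareto optimal allocation is complete and Pareto optimal. In particular, this holds for the allocation selected by the prefix rule.
\end{prop}

Thus PROP, RM, and full Pareto optimality are compatible on the domain of hungry agents. Approximating arbitrary valuations by hungry ones removes the need for disposal on the whole domain. The limit argument that we use for this is not constructive.

\begin{cor}\label{cor:complete}
There is a rule that satisfies PROP, WPO, and RM and always selects a complete allocation.
\end{cor}

\subsection{Impossibility Results}

We now ask whether Theorem~\ref{thm:main} can be strengthened, beginning with population monotonicity. For small populations it comes at no cost.

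\begin{prop}\label{prop:pm}
On the domain of problems with at most three agents, the prefix rule satisfies PM.
\end{prop}

No choice of rule extends this to four agents.\footnote{\citet{ss18} also allow set-valued rules, and require that each allocation selected before or after a change have a suitable counterpart on the other side. Our impossibility proofs derive bounds that hold for every selected allocation, so they apply to such rules as well.}

\begin{thm}\label{thm:pm}
On the domain of problems with at most four agents, no rule satisfies PROP, WPO, RM, and PM.
\end{thm}

In the proof, the possible growth of the cake limits what agents 1 and 2 can receive in one three-agent problem. An earlier, smaller cake limits what agent 3 can receive in another, and a two-agent problem limits agent 4. PM carries all of these limits to the four-agent problem, where one allocation exceeds them all.

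Table~\ref{tab:rules} compares the prefix rule with three rules from \citet{ss18}: the two equitable rules, and the rule that gives each agent exactly $1/n$ of her total value. It shows that none of the four properties can be dropped from Theorem~\ref{thm:pm}.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Rule & PROP & WPO & RM & PM\\
\midrule
Prefix rule & \checkmark & \checkmark & \checkmark & $n\le3$\\
Relative-equitable rule & \checkmark & \checkmark & & \checkmark\\
Absolute-equitable rule & & \checkmark & \checkmark & \checkmark\\
Exactly proportional rule & \checkmark & & \checkmark & \checkmark\\
\bottomrule
\end{tabular}
\caption{Rules with connected pieces for any number of agents}
\label{tab:rules}
\end{table}

We turn to envy. Complete envy-free allocations with connected pieces always exist \citep{stromquist}, and with two agents the rule of Corollary~\ref{cor:complete} selects one. With more agents, they cannot be selected monotonically.

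\begin{thm}\label{thm:ef}
For each fixed $n\ge3$, no rule satisfies EF, WPO, and RM, even if all agents are hungry.
\end{thm}

Finally, the prefix rule treats the two ends of the cake differently. This cannot be avoided.

\begin{thm}\label{thm:two}
For each fixed $n\ge2$, no rule satisfies PROP, WPO, and RM$^*$.
\end{thm}

\section{Non-additive valuations}\label{sec:general}

The value of a time slot or a plot of land need not be the sum of the values of its parts. In this section, a valuation is any function $v_i$ on pieces such that $v_i([x,y])$ is continuous in $(x,y)$, equals zero when $x=y$, and satisfies $v_i(I)\le v_i(J)$ whenever $I\subseteq J$. The definitions of WPO and RM are unchanged.

Proportional allocations may now fail to exist, so we use the maximin share. With $C=[0,c]$, let
\[
\mu_i^t(z)=\max_{0=x_0\le x_1\le\dots\le x_t=z}\ \min_{1\le k\le t}v_i([x_{k-1},x_k]).
\]
This is the value that agent $i$ can secure by cutting $[0,z]$ into $t$ pieces and receiving the worst one. For additive valuations, $\mu^t(z)=F(z)/t$.

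\begin{property}
A rule \emph{guarantees the maximin share (MMS)} if it always selects an allocation $X$ with $v_i(X_i)\ge\mu_i^n(c)$ for all $i\in N$.
\end{property}

We extend the prefix rule by replacing Step~2(b) of Algorithm~1 with
\[
R^t(z)=Q^t(z)\vee\mu^t(z).
\]

\begin{thm}\label{thm:general}
For every number of agents with continuous monotone valuations, the prefix rule satisfies MMS, WPO, and RM.
\end{thm}

\section{Conclusion}\label{sec:conclusion}

A cake that grows at one end can be divided into connected pieces, among any number of agents, in a way that is proportional and weakly Pareto optimal and that never makes anyone regret the growth. We have also found the exact population sizes at which population monotonicity, envy-freeness, and growth at both ends become impossible to add. Two questions remain. The prefix rule examines all coalitions and all prefixes, and we have not determined how hard it is to compute. It would also be useful to describe all rules that satisfy PROP, WPO, and RM.

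\appendix
\section{Proof Appendix}\label{sec:proofs}

Theorem~\ref{thm:main} is the additive case of Theorem~\ref{thm:general}, so we prove the latter. Lemmas~\ref{lem:basic}--\ref{lem:main} concern a fixed problem with $C=[0,c]$ and valuations as in Section~\ref{sec:general}. The first two record elementary facts, and the third contains the main argument. For $r\in\mathbb R_+^N$, write $|r|=\sum_i r_i$.

\begin{lem}\label{lem:basic}
Let $1\le t\le n$.
\begin{enumerate}
\item[(i)] We have $0\in K_t(z)$ and $K_t(0)=\{0\}$. If $z\le z'$, then $K_t(z)\subseteq K_t(z')$. If $t\ge2$, then $K_t(z)\subseteq K_{t-1}(z)$.
\item[(ii)] The set $\{(z,r):r\in K_t(z)\}$ is closed.
\item[(iii)] If $r\in K_n(c)$, then some allocation gives each agent $i$ utility exactly $r_i$.
\item[(iv)] The function $\mu^t$ is continuous and nondecreasing, and $\mu^t(0)=0$. Moreover, $\mu^1=F$, and $\mu^t\le\mu^{t-1}$ if $t\ge2$.
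\end{enumerate}
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:basic}:}]
Part (i) follows from the definitions. For (ii), let $(z_k,r_k)\to(z,r)$ with $r_k\in K_t(z_k)$, and fix a coalition of size $t$. Choose pieces with which it obtains $r_k$ from $[0,z_k]$, and pass to a subsequence along which their endpoints converge. The limit pieces lie in $[0,z]$ and have disjoint interiors. By continuity, the coalition obtains $r$ with them. For (iii), shorten each piece continuously until its value is $r_i$.

For (iv), write the cuts as $x_k=s_kz$ with $0=s_0\le\dots\le s_t=1$. Then $\mu_i^t(z)$ is the maximum of a jointly continuous function over a fixed compact set, so it is continuous in $z$. Extending the last piece shows that it is nondecreasing. Merging two adjacent pieces shows that $\mu^t\le\mu^{t-1}$. The remaining statements are immediate.
\end{proof}

\begin{lem}\label{lem:path}
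Let $R:[0,c]\to\mathbb R_+^N$ be nondecreasing and right-continuous, with $R(0)=0$. There is a continuous nondecreasing map $\gamma:[0,|R(c)|]\to\mathbb R_+^N$ such that, for every $z\in[0,c]$,
\[
P(R,z)=\{\gamma(s):0\le s\le|R(z)|\}\qquad\text{and}\qquad\gamma(|R(z)|)=R(z).
\]
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:path}:}]
If $y<y'$, then $R(y-)\le R(y)\le R(y'-)$. Hence $P(R,c)$ is totally ordered, and it contains at most one point with any given coordinate sum. Every point of $P(R,z)$ is at most $R(z)$.

Let $0\le s\le|R(z)|$. By right-continuity, there is a least $y$ with $|R(y)|\ge s$. It satisfies $y\le z$ and $|R(y-)|\le s\le|R(y)|$, so $P(R,z)$ contains a point with sum $s$. Call this point $\gamma(s)$; by uniqueness, it does not depend on $z$. For $s\le s'$, we have $\gamma(s)\le\gamma(s')$ and $|\gamma(s')-\gamma(s)|=s'-s$. So $\gamma$ is nondecreasing and continuous.
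\end{proof}

\begin{lem}\label{lem:main}
For $t=1,\dots,n$, the function $R^t$ is well defined, and the following hold for all $z\in[0,c]$.
\begin{enumerate}
\item[(a)] $R^t$ is nondecreasing and right-continuous, and $R^t(0)=0$.
\item[(b)] $R^t(z)$ depends only on the valuations of the pieces of $[0,z]$.
\item[(c)] $R^t(z)\ge\mu^t(z)$.
\item[(d)] $R^t(z)\in K_t(z)$.
\item[(e)] No $r\in K_t(z)$ satisfies $r\gg R^t(z)$.
\end{enumerate}
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:main}:}]
We use induction on $t$.

\textbf{Base case ($t=1$).} We have $R^1=F=\mu^1$ and $K_1(z)=\{r\in\mathbb R^N_+:r\le F(z)\}$, which gives (a)--(e).

\textbf{Inductive step.} Let $2\le t\le n$, and assume (a)--(e) for $t-1$. Let $\gamma$ be the map that Lemma~\ref{lem:path} provides for $R^{t-1}$. Define
\[
\sigma(z)=\max\bigl\{s\in[0,|R^{t-1}(z)|]:\gamma(s)\in K_t(z)\bigr\}.
\]
By Lemma~\ref{lem:basic}, this set is compact and contains $0$. So $Q^t(z)$ exists and equals $\gamma(\sigma(z))$, and $R^t(z)=Q^t(z)\vee\mu^t(z)$ is well defined.

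\paragraph{Step 1: Statements (a)--(c).}
The set defining $\sigma(z)$ grows with $z$, so $\sigma$ is nondecreasing, and $\sigma(0)=0$. Let $z_k\downarrow z$, and let $s^*=\lim_k\sigma(z_k)\ge\sigma(z)$. Right-continuity of $R^{t-1}$ gives $s^*\le|R^{t-1}(z)|$. Lemma~\ref{lem:basic}(ii) gives $\gamma(s^*)\in K_t(z)$. Hence $s^*=\sigma(z)$, and $\sigma$ is right-continuous. Statement (a) now follows from the properties of $\gamma$ and Lemma~\ref{lem:basic}(iv).

The objects $K_t(z)$ and $\mu^t(z)$ depend only on the valuations within $[0,z]$. By the induction hypothesis, so does $P(R^{t-1},z)$. This proves (b). Statement (c) holds by definition.

\paragraph{Step 2: Statement (d).}
Fix $z$ and a coalition $T$ of size $t$. Write $q=Q^t(z)$, and let
\[
D=\{i\in T:\mu_i^t(z)>q_i\}.
\]
If $D$ is empty, then $R^t(z)$ agrees with $q$ on $T$. Since $q\in K_t(z)$, the coalition can obtain it from $[0,z]$.

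Suppose that $D$ is nonempty. For $i\in D$, take a partition of $[0,z]$ that attains $\mu_i^t(z)$, and let $y_i$ be the left endpoint of its last piece. Then
\begin{equation}\label{eq:mark}
v_i([y_i,z])\ge\mu_i^t(z)\qquad\text{and}\qquad\mu_i^{t-1}(y_i)\ge\mu_i^t(z).
\end{equation}
Choose $j\in D$ with the largest mark, and put $y=y_j$. By (a) and (c) for $t-1$ and by \eqref{eq:mark}, every $i\in D$ satisfies
\begin{equation}\label{eq:above}
R_i^{t-1}(y)\ge R_i^{t-1}(y_i)\ge\mu_i^{t-1}(y_i)\ge\mu_i^t(z)>q_i.
\end{equation}
Both $R^{t-1}(y)$ and $q$ lie in the totally ordered set $P(R^{t-1},z)$. By \eqref{eq:above}, the first exceeds the second in coordinate $j$. Therefore $R^{t-1}(y)\ge q$ in \emph{every} coordinate.

For $i\in D$ we have $R_i^t(z)=\mu_i^t(z)$, and for $i\in T\setminus D$ we have $R_i^t(z)=q_i$. It follows that
\[
R_i^{t-1}(y)\ge R_i^t(z)\qquad\text{for all }i\in T.
\]
By (d) for $t-1$, the coalition $T\setminus\{j\}$ can obtain $R^{t-1}(y)$, and hence $R^t(z)$, from $[0,y]$. Give $[y,z]$ to agent $j$. By \eqref{eq:mark}, she values it at no less than $\mu_j^t(z)=R_j^t(z)$. So $T$ can obtain $R^t(z)$ from $[0,z]$.

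\paragraph{Step 3: Statement (e).}
Suppose that $r\in K_t(z)$ and $r\gg R^t(z)$. Then $r\gg\gamma(\sigma(z))$.

If $\sigma(z)=|R^{t-1}(z)|$, then $r\gg R^{t-1}(z)$. Since $K_t(z)\subseteq K_{t-1}(z)$, this contradicts (e) for $t-1$.

If $\sigma(z)<|R^{t-1}(z)|$, then by continuity some $s$ with $\sigma(z)<s\le|R^{t-1}(z)|$ has $\gamma(s)\le r$. So $\gamma(s)\in K_t(z)$, which contradicts the definition of $\sigma(z)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}:}]
Apply Lemma~\ref{lem:main} with $t=n$. By (d) and Lemma~\ref{lem:basic}(iii), an allocation with utilities exactly $R^n(c)$ exists. Statement (c) gives MMS, which is PROP in the additive case. Statement (e) gives WPO. If $0<c'<c$, then by (b) the rule assigns the utilities $R^n(c')$ on the cake $[0,c']$. By (a), $R^n(c')\le R^n(c)$, which gives RM.
\end{proof}

From here on, valuations are additive.

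\begin{proof}[\textbf{Proof of Proposition~\ref{prop:hungry}:}]
This is a standard shifting argument. Suppose that an allocation leaves an open interval uncovered. Give each agent whose piece is a single point a small piece inside this interval, keeping an open gap uncovered. Now treat the pieces to the left of the gap, from right to left. Extend the first one slightly to the right, and shorten it at its left end by so little that its owner is still better off than before. This frees some cake to the right of the next piece, which we treat in the same way, and so on. Treat the pieces to the right of the gap symmetrically. Every agent gains, so the original allocation is not weakly Pareto optimal.

Next, suppose that $Y$ is at least as good as $X$ for all agents and better for agent $i$. Shorten $Y_i$ slightly, so that $i$ still prefers it to $X_i$. This leaves a gap, and the first paragraph yields an allocation that every agent strictly prefers to $X$.
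\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:complete}:}]
Fix a free ultrafilter $\mathcal U$ on the positive integers, the same for all problems. Given $(N,C,v)$, let $v^k$ be obtained by adding $1/k$ to every density, and let $X^k=\varphi^*(N,C,v^k)$. By Proposition~\ref{prop:hungry}, $X^k$ is complete. Define $\psi(N,C,v)=X$, where the endpoints of $X_i$ are the limits along $\mathcal U$ of those of $X_i^k$.

The pieces $X_i$ have disjoint interiors, and their lengths add up to the length of $C$. So $X$ is a complete allocation. Moreover,
\[
v_i(X_i)=\lim_{\mathcal U}v_i^k(X_i^k).
\]
Adding $1/k$ commutes with restricting the cake, so the inequalities defining PROP and RM pass to the limit. If some allocation $Y$ had $v_i(Y_i)>v_i(X_i)$ for all $i$, then for some $k$ we would have $v_i^k(Y_i)>v_i^k(X_i^k)$ for all $i$. This contradicts WPO of $\varphi^*$.
\end{proof}

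\begin{proof}[\textbf{Proof of Proposition~\ref{prop:pm}:}]
A lone agent receives her full value for the cake, so it suffices to consider $|N|=3$ and $|N'|=2$. Primes denote the objects constructed for $N'$.

Since $Q^3(c)\le R^2(c)$ and $\mu^3(c)\le\mu^2(c)\le R^2(c)$, we have $R^3(c)\le R^2(c)$. Since $F$ is continuous, $Q^2(c)=F(y)$ for some $y\le c$. The pair $N'$ can obtain $F(y)$ from $C$, so the restriction of $F(y)$ to $N'$ lies in $P(R'^{1},c)\cap K'_2(c)$. Hence $Q_i^2(c)\le Q_i'^{2}(c)$ for $i\in N'$. Taking the maximum with $F_i(c)/2$ gives $R_i^3(c)\le R_i^2(c)\le R_i'^{2}(c)$ for $i\in N'$.
\end{proof}

The remaining proofs repeatedly use the following observation. If one agent's piece has positive length and contains a point $x$, then every other piece of positive length lies entirely on one side of $x$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:pm}:}]
Suppose that a rule satisfies the four properties. Consider these densities:
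\begin{center}\small
\begin{tabular}{lcccccccc}
\toprule
 & $[0,7]$ & $[7,8]$ & $[8,21]$ & $[21,22]$ & $[22,23]$ & $[23,32]$ & $[32,33]$ & $[33,48]$\\
\midrule
Agents 1, 2 & 5 & 11 & 1 & 1 & 10 & 1 & 26 & 0\\
Agent 3 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1\\
Agent 4 & 0 & 0 & 0 & 1 & 0 & 0 & 0 & 0\\
\bottomrule
\end{tabular}
\end{center}
The function $G(x)=v_1([0,x])=v_2([0,x])$ is strictly increasing on $[0,33]$, with these values:
\begin{center}\small
\begin{tabular}{lccccccccc}
\toprule
$x$ & 7 & 8 & 10 & 11 & 21 & 22 & 23 & 32 & 33\\
$G(x)$ & 35 & 46 & 48 & 49 & 59 & 60 & 70 & 79 & 105\\
\bottomrule
\end{tabular}
\end{center}
Write $u_i(S,c)$ for the utility that the rule gives to $i$ when the agents in $S$ divide $[0,c]$. We abbreviate sets, so that $123$ stands for $\{1,2,3\}$.

\paragraph{Step 1: $u_1(123,33)\le44$ and $u_2(123,33)\le44$.}
On $[0,48]$, PROP gives agents 1 and 2 at least $35$ each, and it gives agent 3 a piece $[x,y]$ of length at least $16$. If the other two pieces both lie to its right, then $G(y)\le35$, so $y\le7$, which is impossible. If one lies on each side, then $x\ge7$ and $y\le23$. So $[x,y]=[7,23]$, and agents 1 and 2 receive $35$ each. If both lie to its left, then $x\le32$. Agents 1 and 2 then receive at most $79$ in total, and so at most $44$ each. RM carries these bounds to $[0,33]$.

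\paragraph{Step 2: $u_4(34,c)\le1/2$ for $c\in\{22,33\}$.}
On $[0,43]$, PROP gives agent 3 a piece of length at least $21.5$, which must contain the point $21.5$. Agent 4's piece lies on one side of this point and is worth at most $1/2$. Now apply RM.

\paragraph{Step 3: $u_3(13,22)\le11$.}
For this step only, extend $[0,22]$ differently: on $[22,23]$, let agent 1 have density $38$ and agent 3 density $0$. Agent 1 values $[0,23]$ at $98$, so PROP gives her at least $49$. She values each of $[0,11]$ and $[11,23]$ at exactly $49$, and her density is positive, so her piece contains the point $11$. Agent 3's piece lies on one side of $11$ and is worth at most $11$. Now apply RM.

\paragraph{Step 4: $u_1(134,22)\ge48$.}
By PM and Steps 2 and 3, we have $u_3(134,22)\le11$ and $u_4(134,22)\le1/2$. If $u_1(134,22)<48=G(10)$, choose $x<10$ with $G(x)>u_1(134,22)$. Giving $[0,x]$, $[x,21]$, and $[21,22]$ to agents 1, 3, and 4 makes all three better off, contrary to WPO.

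\paragraph{Step 5: $u_3(134,33)\le12$.}
By RM and Step 4, $u_1(134,33)\ge48$. By PROP, agent 4's piece contains some point $p\in(21,22)$, and the other pieces lie on one side of $p$ or the other. Since $v_1([21,33])=46$, agent 1's piece lies in $[0,22]$. Since $G(x)<48$ for $x<10$ and $v_1([10,22])=12$, her piece contains the point $10$. Agent 3's piece therefore lies in $[0,10]$, $[10,p]$, or $[p,33]$. Each of these has length less than $12$.

\paragraph{Step 6: The contradiction.}
By PM and Steps 1, 2, and 5,
\[
u(1234,33)\le(44,\,44,\,12,\,\tfrac12).
\]
Give $[0,8]$ to agent 1, $[22,33]$ to agent 2, $[8,21]$ to agent 3, and $[21,22]$ to agent 4. The resulting utilities are $(46,45,13,1)$, which violates WPO.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ef}:}]
Suppose that a rule satisfies EF, WPO, and RM for some $n\ge3$. Agents $1,\dots,n-1$ have density $1$ on $[0,n]$. Let $\eta=1/(8n)$. For agent $n$, let $G(x)=v_n([0,x])$ be the piecewise linear function through the points
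\[
(0,0),\quad(1-\eta,\,3),\quad(1,4),\quad(n-1,\,4n-4),\quad(n-\tfrac12,\,4n-1),\quad(n,4n).
\]
All agents are hungry. By Proposition~\ref{prop:hungry}, the allocations that the rule selects are complete. Being envy-free, they are also proportional.

On $[0,n]$, each of the first $n-1$ agents receives a piece of length at least $1$. If $k-1$ of these pieces lie to the left of agent $n$'s piece, then hers is contained in $[k-1,k]$, which she values at $4$. By RM, she also receives at most $4$ on the cake $[0,n-\frac12]$.

Consider the allocation of this smaller cake. By EF, agent $n$ values each of the $n$ pieces at $4$ or less. Their values add up to $4n-1$, so each is worth at least $3$ to her. In particular, the leftmost piece has length at least $1-\eta$. Let $[x,n-\frac12]$ be the rightmost piece. Its value is at most $4$, so $G(x)\ge4n-5=G(n-\frac54)$, and its length is at most $\frac34<1-\eta$.

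By EF, each of the first $n-1$ agents holds a piece at least as long as the leftmost one. So the rightmost piece belongs to agent $n$, and
\[
x\ge(n-1)(1-\eta)>n-1-\tfrac18.
\]
Her utility is therefore less than $(4n-1)-G(n-1-\frac18)=\frac72$. Proportionality requires at least $4-1/n>\frac72$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:two}:}]
Suppose that a rule satisfies PROP, WPO, and RM$^*$ for some $n\ge2$. Consider these densities:
\begin{center}\small
\begin{tabular}{lcccc}
\toprule
 & $[-1,0]$ & $[0,1]$ & $[1,2n-1]$ & $[2n-1,2n]$\\
\midrule
Agents $1,\dots,n-1$ & 1 & 1 & 1 & 0\\
Agent $n$ & 0 & 2 & 1 & 1\\
\bottomrule
\end{tabular}
\end{center}
Let $u$ be the utility vector that the rule selects on $C=[0,2n-1]$.

First extend $C$ to $[-1,2n-1]$. By PROP, each of the first $n-1$ agents receives a piece of length at least $2$. Agent $n$'s piece is then contained in $[2k-3,2k-1]$ for some $k\in\{1,\dots,n\}$. She values each of these intervals at $2$, so RM$^*$ gives $u_n\le2$.

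Next extend $C$ to $[0,2n]$. Agent $n$ values this cake at $2n+1$, so she receives a piece $I$ worth at least $2+1/n$. Let $\ell$ be the length of $I\cap C$. Then
\[
v_n(I)=\ell+\operatorname{length}(I\cap[0,1])+\operatorname{length}(I\cap[2n-1,2n]).
\]
If one of the last two terms is zero, then $\ell\ge1+1/n$. Otherwise, $I$ contains $[1,2n-1]$, and $\ell\ge2n-2\ge1+1/n$. The other agents receive at most $2n-1-\ell$ in total, so RM$^*$ gives
\[
u_1+\dots+u_{n-1}\le2n-2-\frac1n.
\]

Now divide $C$ as follows. Give $[0,1+\frac1{2n}]$ to agent $n$, who values it at more than $2\ge u_n$. The remainder has length $2n-2-\frac1{2n}>u_1+\dots+u_{n-1}$, so it can be cut into pieces that give each $i<n$ more than $u_i$. This violates WPO.
\end{proof}

\end{document}
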